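\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}

\title{The region of uniform exponential decay\\ in the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine, up to a constant factor in the field strength $H$, when the two-dimensional Ising model has exponential decay of correlations for every realization of a bimodal field $\pm H$. At inverse temperature $\beta\geq\beta_c$, such decay holds if $H>0$ and $H\geq C\sqrt{\beta^2-\beta_c^2}$. If $H\leq c\sqrt{\beta^2-\beta_c^2}$, then some periodic realization has more than one Gibbs state. The same dichotomy holds in every dimension $d\geq2$ for the class of fields of modulus at least $H$. We also characterize the fields that produce strong mixing at $\beta_c$.
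\end{abstract}
\maketitle

\section{Introduction and two-dimensional results}
\subsection{Overview}
In two dimensions, the random field Ising model (RFIM) has almost surely a unique Gibbs state at every temperature \cite{AW90}. For a Gaussian field, the averaged influence of the boundary decays exponentially \cite{DX21,AHP20}, and the order of the rate at the critical temperature is known \cite{DHX23}.

Camia, Jiang and Newman \cite{CJN18} studied a stronger property of the RFIM with bimodal field $\pm H$: exponential decay for \emph{every} realization, with constants independent of the realization. They proved it for $d=2$, $\beta<\beta_c$ and small $H$, and also for any $\beta$ when $H$ is large. Ding, Song and Sun \cite{DSS23} then showed that boundary influence is largest at zero field, which settles the range $\beta<\beta_c$ for all fields and dimensions; see \cite{ABBD26,Ho26} for other proofs and extensions. Tree recursions \cite{LLY13} also give uniform decay, but they require $H$ to exceed a threshold which is already positive at $\beta_c$.

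In the other direction, the checkerboard realization is equivalent to the antiferromagnet in a constant field. This model has several Gibbs states when $\beta$ is large and $H\leq\beta$ \cite{Dob68}. Jiang and Lang \cite{JL26} recently proved the same for every $\beta>\beta_c$ and all sufficiently small $H$.

In this paper we locate the boundary between these behaviors, at all temperatures, up to a constant factor: it lies at $H\asymp\sqrt{\beta^2-\beta_c^2}$. In particular, for small $H$ the main theorem of \cite{CJN18} extends to $\beta\leq\beta_c+cH^2$ and is false for $\beta\geq\beta_c+CH^2$. This agrees with the parabolic shape predicted for the critical line of the antiferromagnet \cite{Kau87}.

We do not prove that the boundary is a single curve, or that the checkerboard is the worst realization. For $d\geq3$, our examples of coexistence at the parabolic scale have $|h_x|$ comparable to $H$, rather than equal to $H$.

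The remainder of this section contains definitions and the two-dimensional theorem. Section~\ref{secgen} gives the results for general $d$ and outlines the arguments. Decay is proved in Section~\ref{secmix}, coexistence in Sections~\ref{seccomp} and~\ref{secbim}, and the corollaries in Section~\ref{seccor}.

\subsection{Definitions}
Let $d\geq2$. For finite $\Lambda\subseteq\Z^d$, let $\partial\Lambda$ be the set of sites outside $\Lambda$ with a neighbor in $\Lambda$. Given $h\in\R^{\Z^d}$ and $\eta\in\{-1,+1\}^{\partial\Lambda}$, put
\[
P^h_{\Lambda,\eta,\beta}(\sigma)\propto\exp\Big[\beta\sum_{\{u,v\}}\sigma_u\sigma_v+\sum_{u\in\Lambda}h_u\sigma_u\Big],\qquad\sigma\in\{-1,+1\}^\Lambda .
\]
The first sum runs over nearest neighbor edges meeting $\Lambda$, with $\sigma=\eta$ on $\partial\Lambda$. The realizations of the \textbf{bimodal field} of strength $H$ are the elements of $\{-H,H\}^{\Z^d}$. For the model with $h=0$, we write $\beta_c=\beta_c(d)$ for the critical point and $\langle\sigma_x\sigma_y\rangle_\beta$ for the two-point function of the free state on $\Z^d$.

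Let $TV^h_{\Lambda,\beta}(\Delta;\eta,\eta')$ be the total variation distance between the laws of $(\sigma_x)_{x\in\Delta}$ under $P^h_{\Lambda,\eta,\beta}$ and $P^h_{\Lambda,\eta',\beta}$. A set of fields \textbf{mixes uniformly} at $\beta$ if there are $C,m\in(0,\infty)$ such that
\begin{equation}\label{eqmix}
TV^h_{\Lambda,\beta}(\Delta;\eta,\eta')\leq C\sum_{x\in\Delta}\ \sum_{y\in\partial\Lambda:\,\eta_y\neq\eta'_y}e^{-m|x-y|}
\end{equation}
for all $h$ in the set, all finite $\Delta\subseteq\Lambda$ and all $\eta,\eta'$. This is a strong mixing property. It implies uniqueness of the Gibbs state and the exponential decay considered in \cite{CJN18}. For $\beta<\beta_c$, the set of all fields mixes uniformly \cite{DSS23}.

\subsection{Two-dimensional results}
\begin{theorem}\label{thm2d}
Let $d=2$. There are $0<c_1<C_1<\infty$ such that the following hold for all $\beta\geq\beta_c$ and $H>0$.
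\begin{enumerate}[(i)]
\item If $H\geq C_1\sqrt{\beta^2-\beta_c^2}$, then $\{-H,H\}^{\Z^2}$ mixes uniformly at $\beta$.
\item If $H\leq c_1\sqrt{\beta^2-\beta_c^2}$, then some periodic $h\in\{-H,H\}^{\Z^2}$ has more than one Gibbs state at $\beta$.
\end{enumerate}
\end{theorem}

\section{Results for general dimension}\label{secgen}
\subsection{Statements}
\begin{theorem}\label{thmd}
Let $d\geq2$. There are $0<c_1<C_1<\infty$, depending only on $d$, such that the following hold for all $\beta\geq\beta_c$ and $H>0$.
\begin{enumerate}[(i)]
\item If $H\geq C_1\sqrt{\beta^2-\beta_c^2}$, then $\{h:|h_x|\geq H\text{ for all }x\}$ mixes uniformly at $\beta$.
\item If $H\leq c_1\sqrt{\beta^2-\beta_c^2}$, then some $h$ with $H\leq|h_x|\leq C_1H$ for all $x$ has more than one Gibbs state at $\beta$.
\end{enumerate}
\end{theorem}

Part (i) contains Theorem~\ref{thm2d}(i). It comes from a comparison with the zero-field model at a strictly higher temperature. Call $h$ \textbf{$(H,r)$-dense} if every translate of $\{1,\dots,r\}^d$ contains a site $z$ with $|h_z|\geq H$.

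\begin{theorem}\label{thmcomp}
Let $d\geq2$ and $r\geq1$. There are $c_2\in(0,\beta_c/4]$ and $C_2<\infty$, depending only on $d$ and $r$, with the following property. If $\beta\in[\beta_c/2,2\beta_c]$, $0<H\leq1$ and $h$ is $(H,r)$-dense, then for all finite $\Delta\subseteq\Lambda$ and all $\eta,\eta'$,
\[
TV^h_{\Lambda,\beta}(\Delta;\eta,\eta')\leq C_2\sum_{x\in\Delta}\ \sum_{y\in\partial\Lambda:\,\eta_y\neq\eta'_y}\langle\sigma_x\sigma_y\rangle_{\beta-c_2H^2}.
\]
\end{theorem}

\begin{corollary}\label{corcrit}
Let $d\geq2$. A single field $h$ mixes uniformly at $\beta_c$ if and only if it is $(H,r)$-dense for some $H>0$ and $r\geq1$. In that case it mixes uniformly at every $\beta$ in a neighborhood of $\beta_c$.
\end{corollary}

\begin{corollary}\label{corall}
Let $d\geq2$. The set $\{-H,H\}^{\Z^d}$ mixes uniformly at $\beta$ for every $H>0$ if and only if $\beta\leq\beta_c$.
\end{corollary}

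\subsection{Ideas of the proofs}
The proof of Theorem~\ref{thmcomp} builds on the induction of \cite{DSS23}, in which a site is either detached from the boundary or absorbed into it. We show that a field of size $H$ makes this induction strict by an amount of order $H^2$. As in the enhancement arguments of \cite{AG91}, a local gain then pays for a small change of all the couplings.

For coexistence we tile the lattice by dominoes and put fields of opposite signs on the two sites of each domino. Summing over the two orientations gives a zero-field model whose domino couplings are lowered by an amount of order $H^2$; this is the decoration transformation \cite{Fis59}. The task is to pass from this average to a single field. If the two moduli on a domino may be adjusted, this can be done one domino at a time with no loss.

For an exactly bimodal field we choose the orientations at random in a cell of size $\ell\asymp(\beta-\beta_c)^{-1}$ and extend by reflections. Chessboard estimates \cite{FILS78} reduce the problem to a moment computation with a bounded number of mirror images of the cell. Lemma~\ref{lemoverlap} shows that the overlaps of these images have order $\ell$, so the computation succeeds when $H^2\ell$ is small. Estimates on bad blocks, for the checkerboard field, are also the basis of \cite{JL26}.

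\section{Strong mixing property}\label{secmix}
Until the last proof of this section, $\beta\in[\beta_c/2,2\beta_c]$ and $0<H\leq1$. Positive constants $c,C$ depend only on $d$ and $r$. We put $p=1-e^{-2\beta}$.

\subsection{Removing one edge}
Let $(V,E)$ be a finite box in $\Z^d$. For $\emptyset\neq A\subseteq V$, $F\subseteq E$ and $g\in\R^V$, let $P^\pm$ be the Ising measure on $(V,F)$ with coupling $\beta$ and field $g$, conditioned on $\sigma\equiv\pm1$ on $A$. Define
\[
D_x(A,F,g)=P^+(\sigma_x=1)-P^-(\sigma_x=1),
\]
which is nonnegative by the FKG inequality. For $J\in[\beta_c/4,2\beta_c]^E$, let $\langle\cdot\rangle_{A,F,J}$ be the zero-field measure on $(V,F)$ with couplings $J$, conditioned on $\sigma\equiv1$ on $A$. Put $M_x(A,F,J)=\langle\sigma_x\rangle_{A,F,J}$. By symmetry, this is the analogue of $D_x$ for the zero-field model. A semicolon denotes a covariance, and we abbreviate $A\cup\{v\}$ and $F\setminus\{e\}$ to $A+v$ and $F-e$.

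Fix $e=\{a,v\}\in F$ with $a\in A$, $v\notin A$ and $J_e=\beta$. Set
\[
X=P^+(\sigma_v=1),\qquad Y=P^-(\sigma_v=-1),\qquad\alpha=\frac12\log\frac X{1-X}-\frac12\log\frac Y{1-Y}.
\]
The effective field of a spin is $\artanh$ of its mean. Thus $\alpha$ is the sum of the effective fields at $v$ under $P^+$ and $P^-$.

\begin{lemma}\label{lemsplit}
There are $\delta\in(0,p\sqrt{XY}]$ and a field $g'$, equal to $g$ away from $v$, such that for all $x$,
\begin{align*}
D_x(A,F,g)&=(1-\delta)D_x(A,F-e,g')+\delta D_x(A+v,F,g),\\
M_x(A,F,J)&=(1-\varphi)M_x(A,F-e,J)+\varphi M_x(A+v,F,J),
\end{align*}
where $\varphi=p(1+M_v(A,F,J))/2$.
\end{lemma}
\begin{proof}
Choose $0<\delta<\min(X,Y)$ with $(1-\delta/X)(1-\delta/Y)=e^{-4\beta}$. The left side is at most $(1-\delta/\sqrt{XY})^2$, so $\delta\leq p\sqrt{XY}$. Write
\[
P^\pm=\delta P^\pm(\,\cdot\mid\sigma_v=\pm1)+(1-\delta)\tilde P^\pm .
\]
Under $P^\pm$ the edge $e$ acts as a field $\pm\beta$ at $v$. Passing to $\tilde P^\pm$ replaces these two fields by
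\[
\beta+\tfrac12\log(1-\delta/X)\qquad\text{and}\qquad-\beta-\tfrac12\log(1-\delta/Y).
\]
These numbers are equal, and we add their common value to $g_v$ to define $g'$. The same argument applies to the zero-field model. There $X=Y$, so $\delta=pX=\varphi$ and the added field vanishes.
\end{proof}

With $F,g,J$ fixed, define the gap $G_x(B)=M_x(B,F,J)-D_x(B,F,g)$.

\begin{lemma}\label{lemgap}
Suppose that $D_x(A,F-e,g')\leq M_x(A,F-e,J)$ and $G_x(A+v)\geq0$ for all $x$. Then $\delta\leq\varphi$, and
\begin{align}
G_x(A)&\geq\delta G_x(A+v)+\tfrac12(\varphi-\delta)\langle\sigma_x;\sigma_v\rangle_{A,F,J}\geq0\quad\text{for all }x,\label{eqgap}\\
\varphi-\delta&\geq c\big(G_v(A)+\min(\alpha^2,1)\big).\label{eqdef}
\end{align}
\end{lemma}
\begin{proof}
Let $M_x^0=M_x(A,F-e,J)$, $M_x^1=M_x(A+v,F,J)$ and $M_x=M_x(A,F,J)$. Lemma~\ref{lemsplit} and the identity $X+Y=1+D_v(A,F,g)$ give
\begin{align}
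G_x(A)&\geq\delta G_x(A+v)+(\varphi-\delta)(M_x^1-M_x^0),\label{eqa}\\
\varphi-\delta&\geq\tfrac p2\big(G_v(A)+(\sqrt X-\sqrt Y)^2\big).\label{eqb}
\end{align}
If $\varphi-\delta<0$, then \eqref{eqa} with $x=v$ gives $G_v(A)\geq\varphi-\delta$, since $0\leq M_v^1-M_v^0\leq1$. This contradicts \eqref{eqb}. Hence $\delta\leq\varphi$. Now \eqref{eqgap} follows from \eqref{eqa}, the FKG inequality and
\[
(1-\varphi)(M_x^1-M_x^0)=M_x^1-M_x=\langle\sigma_x;\sigma_v\rangle_{A,F,J}/(1+M_v).
\]
In particular $1\leq X+Y\leq1+M_v\leq2-c$. If $|X-Y|$ is small, then $X$ and $Y$ are bounded away from $0$ and $1$, and so $|\alpha|\leq C|X-Y|$. In all cases $|X-Y|\geq c\min(|\alpha|,1)$, and \eqref{eqb} yields \eqref{eqdef}.
\end{proof}

\begin{lemma}\label{lemharnack}
If $u\notin A$, then $\langle\sigma_u;\sigma_u\rangle_{A,F,J}\geq c$. If also $\{u,w\}\in F$, then for all $x$,
\[
\langle\sigma_x;\sigma_u\rangle_{A,F,J}\geq c\langle\sigma_x;\sigma_w\rangle_{A,F,J}.
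\]
\end{lemma}
\begin{proof}
Given the other spins, $\sigma_u$ has mean $T=\tanh\big(\sum_{\{u,w'\}\in F}J_{uw'}\sigma_{w'}\big)$, and $|T|\leq1-c$. This proves the first claim, and the second when $x=u$. For $x\neq u$, replace $\sigma_u$ by $T$ in the covariance. The function $T-c\sigma_w$ is increasing for small $c$, so the FKG inequality applies.
\end{proof}

\subsection{Comparison with a higher temperature}
Let $h$ be $(H,r)$-dense and put $R=2r+4$. A \textbf{cube} is a set $Rk+\{0,\dots,R\}^d$, $k\in\Z^d$, contained in $V$. We take $V$ to be a union of cubes. Let $\epsilon=c_2H^2$, with $c_2\leq\beta_c/4$ to be chosen, and set
\[
J_e^A=\begin{cases}\beta,&e\text{ lies in a cube that meets }A,\\ \beta-\epsilon,&\text{otherwise.}\end{cases}
\]
Call $(A,F,g)$ \textbf{admissible} if $F$ contains all edges with no endpoint in $A$, and $g_z=h_z$ whenever $z$ is at graph distance at least $2$ from $A$.

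\begin{proposition}\label{propcomp}
If $c_2$ is small enough, then $D_x(A,F,g)\leq M_x(A,F,J^A)$ for all admissible triples and all $x\in V$.
\end{proposition}
\begin{proof}
We use induction on $|F|+|V\setminus A|$. If no edge of $F$ joins $A$ to its complement, both sides equal $1_A(x)$. Otherwise take $\{a,b\}\in F$ with $a\in A$ and $b\notin A$, and put $A_0=A+b$. Both operations in Lemma~\ref{lemsplit} preserve admissibility. By induction and Lemma~\ref{lemgap}, it is therefore enough to prove
\begin{equation}\label{eqgoal}
D_x(A_0,F,g)\leq M_x(A_0,F,J^A)\quad\text{for all }x.
\end{equation}
From now on $J=J^{A_0}$, and gaps are computed with this $J$. Induction gives $G_x(A_0)\geq0$. Call a cube \emph{new} if it contains $b$ and is disjoint from $A$, and let $U$ be the union of the new cubes. If $U=\emptyset$, then $J=J^A$ and \eqref{eqgoal} holds. Otherwise fix a new cube $Q$. All its edges belong to $F$.

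\smallskip
\emph{Step 1: a path around a site with nonzero field.}
After translating and reflecting, we may assume that $Q=\{0,\dots,R\}^d$ and $b_i\leq R/2$ for all $i$. The box $Q'=b+\{0,\dots,r+1\}^d$ lies in $\{0,\dots,R-1\}^d$, so every cube meeting $Q'$ contains $b$. Choose $z\in b+\{1,\dots,r\}^d$ with $|h_z|\geq H$. This site and its neighbors lie in $Q'$, so $g_z=h_z$.

There is a self-avoiding path $b=w_0,w_1,\dots,w_n$ in $Q'$ such that $w_n$ is adjacent to $b$, $w_k=z$ for some $k<n$, and all neighbors of $z$ other than $w_{k+1}$ precede $z$. To construct it, move from $b$ towards $z$ by increasing the coordinates in the order $2,\dots,d,1$, and stop at $z-e_1$. Next visit the sites $z+f$, where $f$ runs through
\[
-e_1,\ e_2,\dots,e_d,\ e_1,\ -e_3,\dots,-e_d,
\]
passing from $z+f$ to the next site $z+f'$ through $z+f+f'$. Then step to $z$. Finally, decrease the coordinates towards those of $b$ in the order $2,\dots,d,1$, and stop at $b+e_1$. The first two coordinates show that these parts do not intersect.

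\smallskip
\emph{Step 2: a gap at $y=w_n$.}
Let $A_i=A\cup\{w_0,\dots,w_i\}$, so that $J^{A_i}=J$. For $i<n$, induction allows us to apply Lemma~\ref{lemgap} to $(A_i,F,g)$ and the edge $\{w_i,w_{i+1}\}$. Denote the corresponding $\alpha$ by $\alpha_i$. Lemma~\ref{lemharnack}, used along the rest of the path, gives $\langle\sigma_y;\sigma_{w_{i+1}}\rangle_{A_i,F,J}\geq c$. As $\varphi\geq p/2$, we obtain
\begin{equation}\label{eqchain}
G_y(A_i)\geq c\min\big(G_y(A_{i+1}),1\big),\qquad G_y(A_i)\geq c\min(\alpha_i^2,1).
\end{equation}

Delete $z$ from the graph and impose $\pm1$ on $A_{k-1}$. Let $s^\pm$ be the resulting effective fields at $w_{k+1}$, in the model with field $g$. The function $\vartheta(s)=\artanh(\tanh\beta\tanh s)$ is odd and $1$-Lipschitz. With $z$ restored, the effective fields at $z$ are $h_z\pm(2d-1)\beta+\vartheta(s^\pm)$. With $\pm1$ imposed on $A_k$, those at $w_{k+1}$ are $s^\pm\pm\beta$. Hence
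\[
\alpha_{k-1}=2h_z+\vartheta(s^+)+\vartheta(s^-),\qquad\alpha_k=s^++s^-,
\]
and so $|\alpha_{k-1}|+|\alpha_k|\geq2H$. Since $n\leq C$, \eqref{eqchain} implies $G_y(A_0)\geq cH^2$.

\smallskip
\emph{Step 3: a gap at every site.}
Apply Lemma~\ref{lemgap} to $(A_0,F,g)$ and the edge $\{b,y\}$. By Step 2,
\[
G_x(A_0)\geq cH^2\langle\sigma_x;\sigma_y\rangle_{A_0,F,J}.
\]
The set $Q\setminus\{b\}$ is connected and disjoint from $A_0$. By Lemma~\ref{lemharnack}, we may replace $y$ by any site of $Q$, at the price of reducing $c$. Since $Q$ was an arbitrary new cube,
\begin{equation}\label{eqgain}
G_x(A_0)\geq cH^2\sum_{u\in U}\langle\sigma_x;\sigma_u\rangle_{A_0,F,J}.
\end{equation}

\smallskip
\emph{Step 4: the cost of changing the couplings.}
Let $W=\exp(-\epsilon\sum\sigma_u\sigma_w)$, where the sum is over the edges on which $J\neq J^A$. There are at most $C$ such edges, all within $U$. Thus $W\geq c$, and $W+C\epsilon\sum_{u\in U}\sigma_u$ is increasing. By the FKG inequality,
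\[
M_x(A_0,F,J)-M_x(A_0,F,J^A)=-\frac{\langle\sigma_x;W\rangle_{A_0,F,J}}{\langle W\rangle_{A_0,F,J}}\leq C\epsilon\sum_{u\in U}\langle\sigma_x;\sigma_u\rangle_{A_0,F,J}.
\]
None of the constants depends on $c_2$. For small $c_2$, \eqref{eqgain} shows that the right side is at most $G_x(A_0)$. This proves \eqref{eqgoal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcomp}]
By the triangle inequality, we may assume that $\eta$ and $\eta'$ differ only at $y$, with $\eta_y=1$. A monotone coupling bounds the total variation distance by
\[
\sum_{x\in\Delta}\big[P^h_{\Lambda,\eta,\beta}(\sigma_x=1)-P^h_{\Lambda,\eta',\beta}(\sigma_x=1)\big].
\]
Take $V\supseteq\Lambda\cup\partial\Lambda$. Let $h^T$ equal $T\eta$ on $\partial\Lambda\setminus\{y\}$ and $h$ elsewhere. It is $(H,r)$-dense for $T\geq H$, and the summand is $\lim_{T\to\infty}D_x(\{y\},E,h^T)$. By Proposition~\ref{propcomp}, this is at most $M_x(\{y\},E,J^{\{y\}})$.

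The last quantity is the probability that $x$ and $y$ are connected in the free random cluster measure with couplings $J^{\{y\}}$. These couplings differ from $\beta-\epsilon$ on at most $C$ edges. The measure therefore has density at most $C$ with respect to the one with constant coupling $\beta-\epsilon$. So the probability is at most $C\langle\sigma_x\sigma_y\rangle_{\beta-\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmd}(i)]
Take $c_2$ from Theorem~\ref{thmcomp} with $r=1$. If $\beta\leq\beta_c+c_2/2$ and $C_1$ is large, the hypothesis implies $\beta-c_2\min(H,1)^2<\beta_c$. Then \eqref{eqmix} follows from Theorem~\ref{thmcomp} and exponential decay of the subcritical two-point function \cite{ABF87}.

If $\beta>\beta_c+c_2/2$, then $\sqrt{\beta^2-\beta_c^2}\geq c\beta$. For large $C_1$ we get $e^{-2(H-2d\beta)}\leq1/(4d)$. This bounds the probability that a spin opposes its field, whatever its neighbors are. Dobrushin's influence matrix thus has row sums at most $1/2$, and his comparison theorem \cite[Chapter 8]{Geo11} gives \eqref{eqmix}.
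\end{proof}

\section{Coexistence in general dimension}\label{seccomp}
By \cite{Dob68}, there is $\beta_1=\beta_1(d)>\beta_c$ such that the checkerboard field $\pm H$ has more than one Gibbs state whenever $\beta\geq\beta_1$ and $H\leq\beta$. In part (ii) of Theorems~\ref{thm2d} and~\ref{thmd} we may therefore assume
\begin{equation}\label{eqreg}
\beta=\beta_c+t\leq\beta_1,\qquad0<H^2\leq c_*t,
\end{equation}
where $c_*=c_*(d)$ is as small as we wish. From now on, $c$ and $C$ depend only on $d$. A \textbf{domino} is an edge $\{u,u+e_1\}$ with $u_1$ even.

\begin{proof}[Proof of Theorem~\ref{thmd}(ii)]
Fix $0<\kappa<t$ and let $\Lambda=\{-2L,\dots,2L-1\}^d$. Start with zero field, coupling $\beta-\kappa$ on the dominoes of $\Lambda$, and coupling $\beta$ elsewhere. We shall modify the dominoes one at a time. At each stage, let $P^\pm$ be the current measures with $\pm$ boundary conditions, and let $D_x=P^+(\sigma_x=1)-P^-(\sigma_x=1)>0$. Initially, Griffiths' inequality gives $D_0\geq m^*$, where $m^*>0$ is the spontaneous magnetization at $\beta-\kappa$.

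Let $\{u,v\}$ be an unmodified domino. The field at its sites is zero. The function $T-c\sigma_v$ from the proof of Lemma~\ref{lemharnack} is increasing, so $D_u\geq cD_v$. Likewise $D_v\geq cD_u$. Choose $a,b>0$ with
\begin{equation}\label{eqab}
\tanh a\tanh b=\tanh\kappa,\qquad D_u\sinh2a=D_v\sinh2b.
\end{equation}
This is possible because $\sinh2a/\sinh2b$ runs from $0$ to $\infty$ along the curve defined by the first equation. The second equation gives $c\leq a/b\leq C$. The first then gives
\[
c_3\sqrt\kappa\leq a,b\leq C\sqrt\kappa
\]
for a constant $c_3=c_3(d)>0$.

For $\xi=\pm1$, define $P_\xi^\pm$ by restoring the coupling of $\{u,v\}$ to $\beta$ and setting $h_u=\xi a$, $h_v=-\xi b$. Since $\cosh(a\sigma_u-b\sigma_v)$ is proportional to $e^{-\kappa\sigma_u\sigma_v}$, we have $P^\pm=\sum_\xi\pi_\xi^\pm P_\xi^\pm$. Here $\pi_\xi^\pm$ is the $P^\pm$-mean of
\[
\frac{1+\xi\tanh(a\sigma_u-b\sigma_v)}2=\frac12+\frac\xi2\cdot\frac{\sigma_u\sinh2a-\sigma_v\sinh2b}{\cosh2a+\cosh2b}.
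\]
By \eqref{eqab}, $\pi_\xi^+=\pi_\xi^-$. Hence $D_0$ is a convex combination of its two possible new values, and we can choose $\xi$ so that it does not decrease.

Take $\kappa=(H/c_3)^2$, which is less than $t$ if $c_*$ is small. After all dominoes have been treated, every coupling is $\beta$, the field satisfies $H\leq|h_x|\leq CH$ on $\Lambda$, and $D_0\geq m^*$. By monotonicity, the last bound also holds in any smaller box containing $0$. Any subsequential limit of these fields as $L\to\infty$ therefore has distinct plus and minus states.
\end{proof}

\section{Coexistence for a bimodal field}\label{secbim}
In this section $d=2$ and \eqref{eqreg} holds. Put
\[
\kappa=\tfrac12\log\cosh2H\leq H^2,\qquad\theta=\tanh2H\leq2H.
\]
Taking $c_*$ small makes $\kappa$ and $\theta$ small and ensures that $\kappa\leq t/2$.

\subsection{The reference model}
For even $L$, let $\langle\cdot\rangle_L$ be the zero-field measure on the torus $(\Z/L\Z)^2$, with coupling $J_e=\beta-\kappa$ on dominoes and $J_e=\beta$ elsewhere. Write $Z_L$ for its partition function and $f=\lim L^{-2}\log Z_L$.

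The couplings are invariant under reflection in every line $x_i\in\Z+\frac12$, so the measure is reflection positive for all these lines. We use two consequences of reflection positivity; see also \cite{Bis09}. The first is Gaussian domination \cite{FSS76}, whose proof needs only these reflections. With an arbitrary orientation of the edges and real $a_e$, it states that
\begin{equation}\label{eqGD}
\Big\langle\exp\sum_{e=(u,v)}a_e(\sigma_u-\sigma_v)\Big\rangle_L\leq\exp\sum_e\frac{a_e^2}{2J_e}.
\end{equation}

The second is the chessboard estimate \cite{FILS78}. Suppose that the torus is tiled by $q^2$ equal squares, with $q$ even, and that $\mu$ is reflection positive for the lines separating them. For a function $F\geq0$ of the spins in one square, let $F^{(j)}$ be its copy in square $j$, obtained by successive reflections. Then
\begin{equation}\label{eqchess}
\mu\Big(\prod_iF_i^{(i)}\Big)\leq\prod_i\mu\Big(\prod_jF_i^{(j)}\Big)^{1/q^2}.
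\end{equation}

\begin{lemma}\label{lemZ}
If $\kappa$ is small enough, then $Z_n\leq Ce^{fn^2}$ for all even $n\geq4$.
\end{lemma}
\begin{proof}
We have $Z_n=\Tr T^{n/2}$, where $T$ is the transfer matrix across two columns, with horizontal couplings $J_1=\beta-\kappa$ and $J_2=\beta$. Define $J_i^*$ by $\tanh J_i^*=e^{-2J_i}$, and let
\[
A_i=\begin{pmatrix}e^{2J_i^*}&0\\0&e^{-2J_i^*}\end{pmatrix},\qquad
B_k=\exp\left[-2\beta\begin{pmatrix}\cos k&\sin k\\ \sin k&-\cos k\end{pmatrix}\right].
\]
The matrix $S_k=A_1^{1/2}B_kA_2B_kA_1^{1/2}$ is positive definite with determinant $1$. Denote its eigenvalues by $e^{\pm\Gamma(k)}$, with $\Gamma(k)\geq0$.

In the free fermion representation \cite{Kau49,SML64}, the horizontal and vertical factors of $T$ act at momentum $k$ by $A_i$ and $B_k$. Consequently, on each of the two eigenspaces of the global spin flip, the eigenvalues of $T$ are
\[
\lambda^n\exp\Big(\frac12\sum_k\pm\Gamma(k)\Big),\qquad\lambda=2\sqrt{\sinh2J_1\sinh2J_2}.
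\]
Here $k\in(-\pi,\pi]$ runs over the solutions of $e^{ink}=1$ for one eigenspace and of $e^{ink}=-1$ for the other. In each case the signs run over all choices with a prescribed parity of the number of minus signs. It follows that $f=\frac12\log\lambda+\frac14\bar\Gamma$, where $\bar\Gamma$ is the mean of $\Gamma$ over the circle, and that
\begin{equation}\label{eqZ}
Z_n\leq\sum_{s=\pm1}\lambda^{n^2/2}\prod_{k:\,e^{ink}=s}e^{n\Gamma(k)/4}\big(1+e^{-n\Gamma(k)/2}\big).
\end{equation}

The function $\Gamma$ is the maximum over unit vectors $v$ of $\log(v\cdot S_kv)$, and these functions have uniformly bounded second derivatives. Hence $\Gamma''\geq-C$ as a measure. By periodicity, $\Gamma''$ has total variation at most $C$. The $j$th Fourier coefficient of $\Gamma$ is therefore at most $C/j^2$ in modulus. This gives $|\sum_k\Gamma(k)-n\bar\Gamma|\leq C/n$ for both sets of momenta.

Next, $\cosh\Gamma(k)=\frac12\Tr S_k$ is a quadratic polynomial in $\cos k$, with coefficients continuous in $(\beta,\kappa)$. When $\kappa=0$, it equals $2w^2-1$, where
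\[
w=\cosh2J_2^*\cosh2\beta-\cos k\geq1.
\]
For small $\kappa$, its derivative with respect to $\cos k$ is thus at most $-1$, uniformly in $\beta\in[\beta_c,\beta_1]$. Hence $\Gamma(k)\geq c|k|$ and $\prod_k(1+e^{-n\Gamma(k)/2})\leq C$. Insert the two estimates into \eqref{eqZ}.
\end{proof}

Let $\ell$ be a large even integer. For $z\in\Z^2$, we call $\ell z+\{0,\dots,\ell-1\}^2$ a \textbf{tile} and $B_z=\ell z+\{0,\dots,2\ell-1\}^2$ a \textbf{block}. The blocks form four tilings of the plane, according to the parities of $z_1$ and $z_2$.

A block is \textbf{good}, with sign $\chi_z\in\{-1,+1\}$, if each of its left, right, upper and lower halves is crossed lengthwise by a nearest neighbor path of spins $\chi_z$. Otherwise it is \textbf{bad}, and $\chi_z=0$. Horizontal and vertical crossings intersect. Hence the sign is well defined, and good blocks $B_z,B_{z'}$ with $|z-z'|=1$ have the same sign. Let $\mathcal B$ be the event that some block of the torus of side $4\ell$ is bad.

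\begin{lemma}\label{lembad}
For every $\epsilon_0>0$ there is $N=N(\epsilon_0)$ such that $\langle1_{\mathcal B}\rangle_{4\ell}\leq\epsilon_0$ whenever $t\ell\geq N$.
\end{lemma}
\begin{proof}
We use the Edwards--Sokal coupling. If all halves of blocks are crossed lengthwise by open paths, then all blocks are good. Fix one half, and let $\mathcal A$ be the event that it has no such crossing. Enlarge it by $\ell/2$ on each side. On the enlarged rectangle, the random cluster measure dominates the free measure $\phi$ with constant coupling $\beta'=\beta_c+t/2$. It suffices to show that $\phi(\mathcal A)\to0$ as $t\ell\to\infty$.

At $\beta_c$, rectangles of bounded aspect ratio are crossed with probability at least $c$ under all boundary conditions \cite{DHN11}. Given $\mathcal A$, an open circuit therefore surrounds the half-block with $\phi$-probability at least $c$. Conditioning on the outermost such circuit gives $c\phi(\mathcal A)\leq\phi^1(\mathcal A)$, where $\phi^1$ is the wired measure on $\Z^2$ at $\beta'$.

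The dual of $\phi^1$ is the free measure at $\beta^*<\beta_c$, where $\tanh\beta^*=e^{-2\beta'}$. It connects $x$ to $y$ with probability at most $e^{-m|x-y|_\infty}$, where $m=2(\beta'-\beta^*)\geq t$ is the exact inverse correlation length \cite{BD12}. Let $q$ be the probability of a dual lengthwise crossing of a $2\ell\times\ell$ rectangle. Gluing $2k$ crossings with the FKG inequality gives $q^{2k}\leq(\ell+1)^2e^{-tk\ell}$. Letting $k\to\infty$, we get $q\leq e^{-t\ell/2}$.

On $\mathcal A$ there is a dual crossing in the short direction. The crossing theorem for symmetric positively associated measures \cite{KT23} gives $q\geq\psi(\phi^1(\mathcal A))$, where $\psi$ is a universal increasing homeomorphism of $[0,1]$. The lemma follows.
\end{proof}

\subsection{An estimate for overlaps}
Conditioning on the boundary of a cell multiplies the right side of \eqref{eqGD} by $e^{C\ell}$. The next lemma shows that this large factor has little effect on the scalar product of two independent vectors.

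\begin{lemma}\label{lemoverlap}
Let $X,Y$ be independent random vectors in $[-1,1]^m$. Suppose that $\E e^{a\cdot X}$ and $\E e^{a\cdot Y}$ are at most $e^{s+|a|^2}$ for all $a\in\R^m$. Then for $|\epsilon|\leq1/2$,
\[
\E e^{\epsilon X\cdot Y}\leq\exp\big(6|\epsilon|s+2\epsilon^2m\big).
\]
\end{lemma}
\begin{proof}
Changing the sign of $Y$ if necessary, assume $\epsilon>0$. The kernel $e^{\epsilon x\cdot y}$ is positive definite. By the Cauchy--Schwarz inequality we may thus assume that $X$ and $Y$ have the same law. Then $\Phi=\E e^{\epsilon X\cdot Y}\geq e^{\epsilon|\E X|^2}\geq1$.

Let $j$ be the largest even integer with $2\epsilon(j-1)\leq1$. Then $j\geq2$ and $j\geq1/(3\epsilon)$. Let $Y_1,\dots,Y_j$ be further independent copies of $X$. Jensen's inequality and the hypothesis on $X$ give
\[
\Phi^j\leq\E e^{\epsilon X\cdot(Y_1+\dots+Y_j)}\leq e^s\,\E e^{\epsilon^2|Y_1+\dots+Y_j|^2}\leq e^{s+\epsilon^2jm}\,\E\exp\Big(2\epsilon^2\sum_{i<i'}Y_i\cdot Y_{i'}\Big).
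\]
Partition the pairs $\{i,i'\}$ into $j-1$ perfect matchings. By H\"older's inequality and independence within each matching, the last expectation is at most
\[
\big(\E e^{2\epsilon^2(j-1)X\cdot Y}\big)^{j/2}\leq\Phi^{j/2}.
\]
Here we used Jensen's inequality, $2\epsilon(j-1)\leq1$ and $\Phi\geq1$. Thus $\log\Phi\leq2s/j+2\epsilon^2m$.
\end{proof}

\subsection{Construction of the field}
Let $\mathcal C=\{0,\dots,\ell-1\}\times\{0,\dots,\ell/2-1\}$ be the lower half of a tile. Let $\mathcal G$ be the group generated by reflections in the four lines
\[
x_1=-\tfrac12,\qquad x_1=\ell-\tfrac12,\qquad x_2=-\tfrac12,\qquad x_2=\tfrac{\ell-1}2.
\]
It maps dominoes to dominoes, and the \textbf{cells} $\gamma\mathcal C$, $\gamma\in\mathcal G$, partition $\Z^2$. Let $\varsigma:\mathcal G\to\{-1,+1\}$ be the homomorphism that equals $-1$ on the fourth reflection and $+1$ on the other three.

Assign a sign $\xi_e$ to each domino $e=\{u,u+e_1\}\subseteq\mathcal C$. For $\gamma\in\mathcal G$, define
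\[
h_{\gamma u}=-h_{\gamma(u+e_1)}=\varsigma(\gamma)\xi_eH,\qquad X_e^\gamma=\tfrac12\varsigma(\gamma)\big(\sigma_{\gamma u}-\sigma_{\gamma(u+e_1)}\big).
\]
The field $h$ is bimodal and has period $2\ell$. It is even under reflections in the lines between tiles, and odd under reflections in their horizontal midlines.

Let $L$ be a multiple of $4\ell$. On the torus of side $L$, the index $\gamma$ will run over the cells. Let $\mu_L^\xi$ be the torus measure with coupling $\beta$ and field $h$. For $X=\pm(\sigma_u-\sigma_v)/2$ and $\xi=\pm1$ we have
\[
e^{2H\xi X}=e^{\kappa(1-\sigma_u\sigma_v)}(1+\theta\xi X).
\]
Therefore
\[
\mu_L^\xi(\cdot)=\frac{\langle U_L\,\cdot\,\rangle_L}{\langle U_L\rangle_L},\qquad U_L=\prod_\gamma\prod_e(1+\theta\xi_eX_e^\gamma).
\]
The limit $u(\xi)=\lim_L\langle U_L\rangle_L^{1/L^2}$ exists, since its logarithm is a difference of pressures of periodic models.

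\begin{proposition}\label{propxi}
There is $c_0>0$ with the following property. If $\theta^2\ell\leq c_0$ and $n=4\ell$, then some $\xi$ satisfies
\[
\langle U_n1_{\mathcal B}\rangle_n\leq2^{17}\langle1_{\mathcal B}\rangle_n^{1/2}u(\xi)^{n^2}.
\]
\end{proposition}
\begin{proof}
Consider two distinct cells of a torus, indexed by $\gamma$ and $\gamma'$. In the reference model, condition on the spins on their inner boundaries. Then $X^\gamma$ and $X^{\gamma'}$ are independent. Each such boundary configuration has probability at least $e^{-C\ell}$. By \eqref{eqGD} and $J_e\geq\beta_c>1/8$, Lemma~\ref{lemoverlap} applies with $s=C\ell$ and $m=\ell^2/4$. Averaging over the conditioning gives
\begin{equation}\label{eqover}
\big\langle e^{\epsilon X^\gamma\cdot X^{\gamma'}}\big\rangle_L\leq e^{C|\epsilon|\ell+\epsilon^2\ell^2},\qquad|\epsilon|\leq\tfrac12.
\end{equation}

Let $\E_\xi$ denote the average over independent uniform signs. Let $X,X'$ be the vectors of the two cells in one tile, and let $U$ be the product of the factors of $U_L$ belonging to that tile. Then
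\[
\E_\xi U=\prod_e(1+\theta^2X_eX_e')\geq e^{\theta^2X\cdot X'-\theta^4\ell^2}.
\]
Also $\langle e^{\theta^2X\cdot X'}\rangle_L\geq1/\langle e^{-\theta^2X\cdot X'}\rangle_L$. Hence \eqref{eqover} gives $\E_\xi\langle U\rangle_L\geq1/2$ if $c_0$ is small. By \eqref{eqchess}, $\langle U\rangle_L\leq\langle U_L\rangle_L^{\ell^2/L^2}$. Letting $L\to\infty$ and using Jensen's inequality, we obtain
\begin{equation}\label{eqlower}
\E_\xi u(\xi)^{n^2}\geq\big(\E_\xi u(\xi)^{\ell^2}\big)^{16}\geq2^{-16}.
\end{equation}

The torus of side $n$ has $32$ cells. Expanding the product over these cells separately for each $e$, we find
\[
\E_\xi U_n\leq\exp\Big(\theta^2\sum_{\{\gamma,\gamma'\}}X^\gamma\cdot X^{\gamma'}+C\theta^4\ell^2\Big),
\]
where the sum is over the $496$ pairs of distinct cells. By H\"older's inequality and \eqref{eqover} with $\epsilon=992\theta^2$, we have $\langle(\E_\xi U_n)^2\rangle_n\leq4$ for small $c_0$. Consequently
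\[
\E_\xi\langle U_n1_{\mathcal B}\rangle_n\leq2\langle1_{\mathcal B}\rangle_n^{1/2}.
\]
Comparison with \eqref{eqlower} yields the required $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2d}(ii)]
Let $\epsilon_0$ be a small absolute constant, and take $N\geq2\beta_1$ as in Lemma~\ref{lembad}. Choose an even $\ell\in[N/t,2N/t]$. By \eqref{eqreg}, $\theta^2\ell\leq8c_*N$, which is at most $c_0$ for small $c_*$. Fix $\xi$ as in Proposition~\ref{propxi}. By Lemma~\ref{lemZ},
\begin{equation}\label{eqsmall}
Z_n\langle U_n1_{\mathcal B}\rangle_n\leq C\sqrt{\epsilon_0}\,\big(e^fu(\xi)\big)^{n^2},
\end{equation}
where $C$ does not depend on $\epsilon_0$.

Fix one of the four tilings by blocks. Let $\mathcal A_L$ be the event that all its blocks on the torus of side $L$ are bad. We claim that
\begin{equation}\label{eqtrace}
Z_L\langle U_L1_{\mathcal A_L}\rangle_L\leq\big(Z_n\langle U_n1_{\mathcal A_n}\rangle_n\big)^{L^2/n^2}.
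\end{equation}
To see this, cut the torus into vertical strips of blocks. Adjacent strips, with their weights and constraints, are mirror images. Let $S$ be the matrix of the constrained weight of one strip, indexed by its first and last columns. Let $K$ be the positive definite matrix of the edges between two strips, and put $A=K^{1/2}SK^{1/2}$. The left side of \eqref{eqtrace} equals
\[
\Tr\big[(AA^{\mathsf T})^{L/n}\big]\leq\big(\Tr AA^{\mathsf T}\big)^{L/n}.
\]
The last trace is the constrained partition function on the $n\times L$ torus. Repeating the argument in the other direction proves \eqref{eqtrace}.

We have $\mathcal A_n\subseteq\mathcal B$ and $Z_L\langle U_L\rangle_L=(e^fu(\xi))^{L^2}e^{o(L^2)}$. So \eqref{eqsmall} and \eqref{eqtrace} imply
\[
\limsup_{L\to\infty}\mu_L^\xi(\mathcal A_L)^{n^2/L^2}\leq C\sqrt{\epsilon_0}.
\]
Let $\mu$ be a subsequential limit of $\mu_L^\xi$. It is a Gibbs state for $h$. The measures $\mu_L^\xi$ are reflection positive for the lines between tiles, and each tiling has $4L^2/n^2$ blocks. Among any $k$ distinct blocks, at least $k/4$ belong to the same tiling. By \eqref{eqchess}, they are all bad with $\mu$-probability at most $(C\sqrt{\epsilon_0})^{k/16}$.

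For small $\epsilon_0$, the Peierls argument now shows that any two blocks are joined by a path of good blocks with probability at least $9/10$. Hence
\begin{equation}\label{eqlro}
\mu(\chi_z\chi_{z'})\geq4/5\quad\text{for all }z,z'\in\Z^2.
\end{equation}
The state $\mu$ has period $2\ell$. It is also invariant under the global spin flip combined with reflection in $x_2=(\ell-1)/2$. Therefore $\mu(\chi_{(2k,-1)})=-\mu(\chi_0)$ for all $k$. If $\mu$ were the only Gibbs state, it would be tail trivial, and $\mu(\chi_0\chi_{(2k,-1)})$ would tend to $-\mu(\chi_0)^2\leq0$ as $k\to\infty$. This contradicts \eqref{eqlro}.
\end{proof}

\section{Proofs of Corollaries~\ref{corcrit} and~\ref{corall}}\label{seccor}
\begin{proof}[Proof of Corollary~\ref{corcrit}]
If $h$ is $(H,r)$-dense, we may take $H\leq1$. Theorem~\ref{thmcomp} and \cite{ABF87} then give \eqref{eqmix} for $\beta_c/2\leq\beta<\beta_c+c_2H^2$.

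If $h$ is not $(H,r)$-dense for any $H$ and $r$, then a sequence of its translates converges pointwise to $0$. The bound \eqref{eqmix} at $\beta_c$ would pass to this limit and force exponential decay of $\langle\sigma_0\sigma_x\rangle_{\beta_c}$. This is impossible, since $\sum_{|x|_\infty=L}\langle\sigma_0\sigma_x\rangle_{\beta_c}\geq1$ for all $L$ \cite{Sim80}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corall}]
Uniform mixing for all $H>0$ follows from \cite{DSS23} when $\beta<\beta_c$, and from Theorem~\ref{thmd}(i) when $\beta=\beta_c$. When $\beta>\beta_c$ and $H$ is small, the checkerboard field has more than one Gibbs state \cite{JL26}.
\end{proof}

\end{document}
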